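\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\title{The radius of the Banach--Mazur compactum\\ to within a factor of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $n$-dimensional normed space there is another whose Banach--Mazur distance from it is at least $(\frac12-o(1))\sqrt n$. Together with John's theorem, this determines the radius of the Banach--Mazur compactum asymptotically to within a factor of two. Lassak and Szarek ask whether the radius is smaller than $\theta\sqrt n$ for a universal constant $\theta<1$. Our result rules out every $\theta<1/2$, but leaves the range $1/2\le\theta<1$ open.
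\end{abstract}

\section{Introduction}

Suppose that we must choose a single $n$-dimensional real normed space as an approximation to all the others. How good can the approximation be? The usual measure of error is the \emph{Banach--Mazur distance} $d(X,Y)$, which is the least value of $\|T\|\|T^{-1}\|$ for an isomorphism $T:X\to Y$. The usual choice of space is $\ell_2^n$, since John's theorem \cite{John} says that $d(X,\ell_2^n)\le\sqrt n$ for every $n$-dimensional $X$. Equality holds for $X=\ell_1^n$, so any improvement has to come from a different choice.

\begin{definition}
The \emph{radius} of the Banach--Mazur compactum is
\[R_n=\inf_M\sup_X d(X,M),\]
where $M$ and $X$ range over all $n$-dimensional real normed spaces.
\end{definition}

In the plane a different choice does help: Stromquist \cite{Stromquist} showed that $R_2=\sqrt{3/2}$. In high dimensions it can help by at most a constant factor. Indeed, Gluskin \cite{Gluskin} found pairs of spaces at distance at least $cn$, where $c>0$ is an absolute constant, and the triangle inequality then gives $R_n\ge\sqrt{cn}$. Bourgain and Szarek \cite{BS} showed that the order of magnitude $\sqrt n$ is also attained by spaces $M$ whose distance from $\ell_2^n$ tends to infinity. Thus there are many candidates for a good centre, and it is not known whether one of them beats the Euclidean space by a fixed factor. The following is Problem 7(ii) in the survey of Lassak and Szarek \cite[\S3.2]{LS}.

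\begin{question}\label{LSquestion}
Is there a universal constant $\theta<1$ such that $R_n<\theta\sqrt n$ for every $n\ge3$?
\end{question}

The lower bound recorded in \cite{LS} is the one just deduced from Gluskin's theorem, with an unspecified constant, and we know of no better one in the literature. That deduction tests $M$ against only two spaces. We shall test it against a very large family, and obtain the following estimate.

\begin{theorem}\label{radius}
There is an absolute constant $C$ such that for every $n\ge2$,
\[R_n\ge\tfrac12\sqrt n-Cn^{3/8}\sqrt{\log n}.\]
\end{theorem}

\noindent In other words, no choice of centre can save asymptotically more than half of John's bound. This does not answer Question \ref{LSquestion} in full. It gives a negative answer for every $\theta<1/2$ and says nothing about larger values. We return to this point in the last section.

For some subsets of the compactum the method is asymptotically exact. The ball of radius $\rho$ about $\ell_1^n$ could conceivably fit inside a much smaller ball with another centre, and by John's theorem it does when $\rho$ is much larger than $\sqrt n$. The next theorem shows that this does not happen for any $\rho\le\sqrt n/2$, even if we may use a huge number of centres. We say that $X$ \emph{embeds in $Z$ with distortion $D$} if $d(X,Y)\le D$ for some subspace $Y$ of $Z$.

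\begin{theorem}\label{balls}
For every integer $r\ge2$ and every $\eps\in(0,1)$ there exists $c>0$ such that the following holds for all sufficiently large $n$. Let $1\le\rho\le\sqrt n/r$, and let $\mathcal Z$ be a collection of at most $\exp(cn^{(r+3)/2})$ normed spaces, each of dimension at most $cn^{(r+1)/2}/\log n$. Then there is an $n$-dimensional space $X$ with $d(X,\ell_1^n)\le\rho$ that does not embed with distortion $(1-\eps)\rho$ in any member of $\mathcal Z$.
\end{theorem}

For instance, one ball of radius $\sqrt n$ covers the compactum, whereas more than $\exp(cn^{5/2})$ balls of radius $(1-\eps)\sqrt n/2$ are needed. For balls of a fixed radius, the covering numbers were studied by Pisier \cite{Pisier}, who showed that they are doubly exponential in $n$.

Another consequence is that allowing polynomially many extra dimensions does not change the order of magnitude in John's theorem.

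\begin{corollary}\label{universal}
Let $a$ be a positive integer and let $\eps\in(0,1)$. If $n$ is sufficiently large, then for every normed space $Z$ of dimension at most $n^a$ there is an $n$-dimensional space that does not embed in $Z$ with distortion $(1-\eps)\sqrt n/(2a)$.
\end{corollary}

\begin{proof}[Proof (assuming Theorem \ref{balls})]
Take $r=2a$, $\rho=\sqrt n/r$ and $\mathcal Z=\{Z\}$. The condition on the dimension is that $n^a\le cn^{a+1/2}/\log n$, which holds for large $n$.
\end{proof}

We shall obtain both theorems from a single statement with explicit constants.

\begin{theorem}\label{main}
Let $q$ be a prime, let $r$ and $n$ be integers with $1\le r<q$ and $n\ge q^2$, and let $t$ and $\delta$ be real numbers with $r\le t\le q$ and $0<\delta\le1/4$. Put
\begin{equation}\label{defm}
m=\Bigl\lfloor\frac{\delta^2q}{4\log(5/\delta)}\Bigr\rfloor.
\end{equation}
Let $Z_1,\dots,Z_J$ be normed spaces of dimension at most $N$, where
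\begin{equation}\label{condition}
\log J+q^2N\log(3q/\delta)<\tfrac14\delta^2mq^{r+2}.
\end{equation}
Then there is an $n$-dimensional space $X$ with $d(X,\ell_1^n)\le q/t$ that does not embed in any $Z_j$ with distortion less than $(1-4\delta)q/t$.
\end{theorem}

The general plan of the proof is Gluskin's \cite{Gluskin}: the unit ball of $X$ is the convex hull of random vectors, and one takes a union bound over a net of operators. The explicit constant comes from the choice of vectors. Ours have coordinates $0$ and $\pm1$, and their supports are graphs of polynomials over a finite field. This set system is standard (see for example \cite{EFF,NW}). It was used to construct nearly orthogonal vectors by DeVore \cite{DeVore}, and sign vectors on the blocks of a design appear in work of Fickus, Mixon and Tremain \cite{FMT}. We use the fact that the small intersections control the norm of $X$ \emph{whatever the signs are}, so all the randomness in the signs remains available for the union bound.

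\section{The construction}

From now until the end of \S\ref{proofmain}, the parameters $q,r,n,t,\delta$ and $m$ are as in Theorem \ref{main}. Logarithms are natural. We write $\|x\|_1=\sum_i|x_i|$, and $\dist_1$ for distance in this norm. It will be convenient to set
\[p=\exp(-\delta^2q/4).\]

We shall twice use the usual volume estimate for nets: in a normed space of dimension $d$, a ball of radius $R$ has an $\eta$-net with at most $(1+2R/\eta)^d$ elements.

\subsection{Blocks and sign vectors}

Identify $q^2$ of the coordinates of $\R^n$ with the points of the plane $\F_q^2$. The other coordinates are there only to make up the dimension.

\begin{definition}
A \emph{block} is a set of the form $\{(u,f(u)):u\in\F_q\}$, where $f$ is a polynomial over $\F_q$ of degree at most $r$. A \emph{sign vector} on a block $B$ is a vector in $\R^n$ whose coordinates are $\pm1$ in $B$ and $0$ outside $B$. We write $Q_B$ for the set of all sign vectors on $B$.
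\end{definition}

Two distinct polynomials of degree at most $r$ agree in at most $r$ places. Since $r<q$, it follows that there are $q^{r+1}$ blocks, each of size $q$, and that
\begin{equation}\label{intersection}
|B\cap B'|\le r\qquad\text{whenever }B\ne B'.
\end{equation}
By the \emph{density} of a subset of $Q_B$ we mean its cardinality divided by $2^q$.

\subsection{The definition of the spaces $X_A$}

A \emph{selection} $A$ consists of $m$ vectors $a_{B,1},\dots,a_{B,m}\in Q_B$ for each block $B$, with repetitions allowed. Given a selection, we write $W_B$ for the linear span of $a_{B,1},\dots,a_{B,m}$.

\begin{definition}
For each selection $A$, let $X_A=(\R^n,\|\cdot\|_A)$ be the space whose unit ball is the convex hull of all the vectors $\pm a_{B,i}$ together with $\pm te_1,\dots,\pm te_n$, where $e_1,\dots,e_n$ is the standard basis.
\end{definition}

Each of these generators has $\ell_1$-norm at most $q$, and the unit ball contains the $\ell_1$-ball of radius $t$. Therefore
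\begin{equation}\label{sandwich}
q^{-1}\|x\|_1\le\|x\|_A\le t^{-1}\|x\|_1
\end{equation}
for every $x$, and in particular $d(X_A,\ell_1^n)\le q/t$.

By \eqref{sandwich}, the norm of a sign vector lies between $1$ and $q/t$. The selected vectors have norm $1$, and we shall see in the next section that nearly all sign vectors are close to the other extreme. In the section after that we show that if $A$ is random, then no operator can make all the selected vectors short without also making one of the long ones short.

\section{Proving that few sign vectors are short}

We begin by observing that the norm of a sign vector can be bounded from below using only the vectors selected from its own block.

\begin{lemma}\label{local}
For every selection $A$, every block $B$ and every $s\in Q_B$,
\[\|s\|_A\ge t^{-1}\dist_1(s,W_B).\]
\end{lemma}

\begin{proof}
Let $P_B$ be the coordinate projection to $B$, and consider the seminorm
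\[\nu(x)=\dist_1(P_Bx,W_B).\]
It vanishes at each $a_{B,i}$. If $B'\ne B$, then \eqref{intersection} gives
\[\nu(a_{B',i})\le\|P_Ba_{B',i}\|_1=|B\cap B'|\le r\le t.\]
Also, $\nu(te_j)\le t$ for every $j$. Thus $\nu\le t$ on the unit ball of $X_A$, so $\nu(x)\le t\|x\|_A$ for all $x$. Since $P_Bs=s$, this proves the lemma.
\end{proof}

The distance from $s$ to $W_B$ is at most $q$, because $0\in W_B$. The next lemma says that this trivial bound is almost always almost attained. It is important that we do not lose a constant factor here.

\begin{lemma}\label{far}
Let $W$ be a subspace of $\R^q$ of dimension at most $m$, and let $s$ be chosen uniformly from $\{-1,1\}^q$. Then
\[\mathbb P\bigl[\dist_1(s,W)<(1-2\delta)q\bigr]\le p.\]
\end{lemma}

\begin{proof}
First fix a vector $w\in\R^q$. The random variables $|s_i-w_i|$ are independent, each takes its values in an interval of length at most $2$, and
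\[\mathbb E|s_i-w_i|=\tfrac12\bigl(|1-w_i|+|1+w_i|\bigr)\ge1.\]
Hoeffding's inequality \cite{Hoeffding} states that a sum of $q$ independent random variables, each confined to an interval of length $2$, falls below its mean by at least $u>0$ with probability at most $\exp(-u^2/2q)$. Taking $u=\delta q$, we obtain
\begin{equation}\label{onepoint}
\mathbb P\bigl[\|s-w\|_1\le(1-\delta)q\bigr]\le\exp(-\delta^2q/2)=p^2.
\end{equation}

Now take a $\delta q$-net of $\{w\in W:\|w\|_1\le2q\}$ with respect to the $\ell_1$-norm. By the volume estimate and \eqref{defm}, we may choose it to have cardinality at most
\[(1+4/\delta)^m\le(5/\delta)^m\le p^{-1}.\]
If $w\in W$ satisfies $\|s-w\|_1<(1-2\delta)q$, then $\|w\|_1\le2q$, so some point of the net is within $(1-\delta)q$ of $s$. Summing \eqref{onepoint} over the net gives the result.
\end{proof}

\begin{corollary}\label{long}
For every selection $A$ and every block $B$, every subset of $Q_B$ of density greater than $p$ contains a vector $s$ with $\|s\|_A\ge(1-2\delta)q/t$.
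\end{corollary}

\begin{proof}
Identify the vectors supported in $B$ with $\R^q$. By Lemma \ref{far}, the subset contains a vector $s$ with $\dist_1(s,W_B)\ge(1-2\delta)q$. Now apply Lemma \ref{local}.
\end{proof}

Note that Corollary \ref{long} is deterministic. We may therefore apply it to a subset that depends on $A$.

\section{Almost every selection is hard to embed}

\subsection{A net of operators}

For each $j\le J$, fix a $(\delta/q)$-net of the unit ball of $Z_j$ with at most $(3q/\delta)^N$ elements. Let $\mathcal S_j$ be the set of linear maps $S:\R^n\to Z_j$ such that $Se_i$ belongs to this net when $i\in\F_q^2$, and $Se_i=0$ otherwise. Let $\mathcal S$ be the disjoint union of the sets $\mathcal S_j$. Then $\mathcal S$ does not depend on any selection, and
\begin{equation}\label{netsize}
|\mathcal S|\le J(3q/\delta)^{q^2N}.
\end{equation}

\begin{lemma}\label{approx}
Let $A$ be a selection and let $T:X_A\to Z_j$ be a linear map with $\|T\|\le1$. Then there exists $S\in\mathcal S_j$ such that $\|Ts-Ss\|\le\delta$ for every block $B$ and every $s\in Q_B$.
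\end{lemma}

\begin{proof}
We have $\|Te_i\|\le\|e_i\|_A\le1/t\le1$ for every $i$. Hence there exists $S\in\mathcal S_j$ with $\|Te_i-Se_i\|\le\delta/q$ for every $i\in\F_q^2$. A sign vector is a signed sum of $q$ of these basis vectors, so the triangle inequality completes the proof.
\end{proof}

For $S\in\mathcal S$ and a block $B$, define
\[G_B(S)=\{s\in Q_B:\|Ss\|\le1+\delta\}.\]
Let us say that $S$ \emph{accepts} the selection $A$ if $a_{B,i}\in G_B(S)$ for all $B$ and $i$. Let us call $S$ \emph{thin} if $G_B(S)$ has density at most $p$ for every block $B$.

\begin{lemma}\label{random}
If \eqref{condition} holds, then there is a selection that is not accepted by any thin member of $\mathcal S$.
\end{lemma}

\begin{proof}
Choose the $mq^{r+1}$ vectors $a_{B,i}$ independently, with $a_{B,i}$ uniformly distributed in $Q_B$. A fixed thin operator accepts this selection with probability at most
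\[p^{mq^{r+1}}=\exp\bigl(-\tfrac14\delta^2mq^{r+2}\bigr).\]
By \eqref{netsize}, the probability that at least one thin operator accepts it is at most
\[\exp\bigl(\log J+q^2N\log(3q/\delta)-\tfrac14\delta^2mq^{r+2}\bigr),\]
which is less than $1$ by \eqref{condition}.
\end{proof}

\subsection{Finding a vector whose image is too short}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be the selection given by Lemma \ref{random} and let $X=X_A$. We have already seen that $d(X,\ell_1^n)\le q/t$.

Let $T:X\to Z_j$ be an injective linear map, normalized so that $\|T\|=1$, and let $S$ be as in Lemma \ref{approx}. For every selected vector we have
\[\|Sa_{B,i}\|\le\|Ta_{B,i}\|+\delta\le1+\delta.\]
Thus $S$ accepts $A$, so $S$ is not thin. That is, there is a block $B$ such that $G_B(S)$ has density greater than $p$. By Corollary \ref{long}, there exists $s\in G_B(S)$ with $\|s\|_A\ge(1-2\delta)q/t$. On the other hand,
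\[\|Ts\|\le\|Ss\|+\delta\le1+2\delta.\]
It follows that the inverse of $T$, defined on $T(X)$, has norm at least
\[\frac{1-2\delta}{1+2\delta}\cdot\frac qt\ge(1-4\delta)\frac qt,\]
as required.
\end{proof}

\subsection{Choosing the parameters}

It remains to deduce Theorems \ref{radius} and \ref{balls}. In both proofs we let $q$ be the largest prime with $q^2\le n$. Baker, Harman and Pintz \cite{BHP} proved that the interval $[x-x^{0.525},x]$ contains a prime for every sufficiently large $x$. So for large $n$ we have
\begin{equation}\label{prime}
\sqrt n-n^{0.2625}\le q\le\sqrt n,
\end{equation}
and in particular $n\le2q^2$. (If one does not want an explicit error term, then the prime number theorem is enough.)

\begin{proof}[Proof of Theorem \ref{radius}]
By increasing $C$, we may assume that $n$ is large. Let $M$ be any $n$-dimensional normed space. We shall apply Theorem \ref{main} with
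\[J=1,\qquad Z_1=M,\qquad N=n,\qquad r=t=2,\qquad\delta=4q^{-1/4}\sqrt{\log q}.\]
For large $n$ we have $\delta\le1/4$ and $5/\delta\le q$. Moreover, the quantity inside the integer part in \eqref{defm} is at least $1$, so $m\ge\delta^2q/(8\log q)$. The right-hand side of \eqref{condition} is therefore at least
\[\frac{\delta^4q^5}{32\log q}=8q^4\log q,\]
while the left-hand side is at most $2q^4\log(q^2)=4q^4\log q$. Hence \eqref{condition} holds, and there is an $n$-dimensional space $X$ with
\[d(X,M)\ge(1-4\delta)\frac q2=\frac q2-8q^{3/4}\sqrt{\log q}.\]
Since $M$ was arbitrary, the theorem follows from \eqref{prime}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
We may assume that $\mathcal Z$ is non-empty. Put $\delta=\eps/8$ and $t=\max\{r,q/\rho\}$. For large $n$ we have $r<q$ and $r\le t\le q$. Since $q/t=\min\{q/r,\rho\}$ and $\rho\le\sqrt n/r$, we also have
\[\frac q{\sqrt n}\,\rho\le\frac qt\le\rho.\]

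By \eqref{defm} and \eqref{prime}, there is a constant $c_1=c_1(r,\eps)>0$ such that the right-hand side of \eqref{condition} is at least $c_1n^{(r+3)/2}$ for large $n$. Since $\log(3q/\delta)\le\log n$ for large $n$, our assumptions on $\mathcal Z$ imply that the left-hand side is at most $2cn^{(r+3)/2}$. So \eqref{condition} holds if we take $c=c_1/3$.

Theorem \ref{main} now gives a space $X$ with $d(X,\ell_1^n)\le\rho$ such that every embedding of $X$ in a member of $\mathcal Z$ has distortion at least $(1-\eps/2)q\rho/\sqrt n$. By \eqref{prime}, this is greater than $(1-\eps)\rho$ once $n$ is sufficiently large, independently of $\rho$.
\end{proof}

\section{Conclusion}

We end by explaining where the constant $1/2$ comes from. Take $Z$ to be $n$-dimensional. Then the logarithm of the size of our net of operators has order $n^2\log n$, and the exponent in the probability estimate has order $n^{(r+3)/2}$ when $\delta$ is fixed. If we could take $r=1$, so that the blocks were lines, then the lower bound would be $(1-o(1))\sqrt n$. But the exponent would then be only a small multiple of $n^2$, which is not enough. Passing from lines to parabolas supplies enough blocks, at the price of doubling the size of their intersections.

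One cannot do better just by changing the set system. Suppose that we use $b$ sets of size $k$, any two of which have at most $\lambda$ elements in common. The argument then aims at the lower bound $k/\lambda$, and the exponent is at most $bk^2$. The following standard double count restricts these parameters.

\begin{proposition}\label{barrier}
Let $\lambda\ge1$. If there are $b$ subsets of $\{1,\dots,n\}$ of size $k$, any two of which have at most $\lambda$ elements in common, then
\[\frac{(k-1)^2}n\le\lambda-1+\frac nb.\]
\end{proposition}

\begin{proof}
Some point $x$ lies in $d\ge bk/n$ of the sets. For $y\ne x$, let $d_y$ be the number of these $d$ sets that also contain $y$. Then
\[\sum_{y\ne x}d_y=d(k-1)\qquad\text{and}\qquad\sum_{y\ne x}d_y^2\le d(k-1)+d^2(\lambda-1).\]
By the Cauchy--Schwarz inequality, the second sum is at least $d^2(k-1)^2/n$. Now divide by $d^2$ and use the fact that $(k-1)/d\le n/b$.
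\end{proof}

Our union bound requires $bk^2/n^2$ to tend to infinity, or equivalently $n/b=o(k^2/n)$. When $k\to\infty$, the proposition then gives
\[\frac k\lambda\le(1+o(1))\frac{\sqrt{\lambda-1}}\lambda\sqrt n\le\bigl(\tfrac12+o(1)\bigr)\sqrt n.\]
So parabolas are asymptotically the best possible choice for this argument. What we now know is that
\[\frac12\le\liminf_{n\to\infty}\frac{R_n}{\sqrt n}\le\limsup_{n\to\infty}\frac{R_n}{\sqrt n}\le1,\]
and a further idea will be needed to decide whether the last inequality is strict.

\end{document}
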